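\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tf}{\mathtt f}
\newcommand{\ttt}{\mathtt t}
\newcommand{\tl}{\mathtt l}
\newcommand{\tr}{\mathtt r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Components of spheres]{Components of spheres in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
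We show that the typical connected components of spheres in a Cayley graph can be prescribed, for all large radii at once. In particular, there are Cayley graphs in which all but an $\e$-fraction of every large ball lies in components of the sphere that are large expanders. No sequence of growing balls is then hyperfinite, and every local limit along balls is non-amenable and non-Liouville with probability at least $1-\e$. This disproves Benjamini's suggestion that such limits are always invariantly amenable. We also prove that under purely exponential growth, which holds in our examples, neither balls nor thickened spheres form a family of expanders along any sequence of radii.
\end{abstract}
\maketitle

\section{Introduction}

A round sphere comes in one piece. A sphere in a free group is dust. A sphere in the lamplighter group on a line crumbles into exponentially many fragments, and thickening it by a fixed amount does not help \cite{BG}. This paper is about what the fragments of a sphere can look like.

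Brieussel and Gournay \cite{BG} asked how well connected the spheres of a Cayley graph can be, and specifically whether thickened spheres can be expanders along some sequence of radii. For balls this is an older question of Benjamini \cite{Ben98}, who conjectures that the balls of an infinite Cayley graph never form a family of expanders \cite{Ben17}.

The available evidence pointed to something much stronger, namely that balls can always be cut into bounded pieces at negligible cost. This property, called hyperfiniteness, holds in every group with Property~A (see \cite{BNSWW} and \cite[\S2]{Ben17}). Fr\k{a}czyk and van Limbeek \cite{FvL} established the analogous statement in every group when balls are replaced by heat kernels. They also recorded the strengthened conjecture that every bounded degree graph has a hyperfinite sequence of balls. Benjamini suggested that every local limit of the balls of a Cayley graph is invariantly amenable \cite[\S2]{Ben17}. He observed that all known limits are Liouville, and asked for one that is not \cite[Question 5]{Ben17}.

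Our main result is that spheres obey no such rule.

\begin{theorem}\label{main}
Let $H$ be a group with a finite symmetric generating set $S_H$. Let $X_1,X_2,\dots$ be finite connected subsets of its Cayley graph with $|X_k|\to\infty$, and let $\e>0$. There are a group $G\geq H$ and a finite generating set $S\supset S_H$ of $G$ with the following property. For every large $n$ there is a union $T_n$ of connected components of the sphere $S(n)$ such that
\begin{enumerate}
\item $|T_n|\geq(1-\e)|B(n)|$;
\item each component of $T_n$ is a translate of some $X_k$, isomorphic to $X_k$ as a graph, and the least $k$ that occurs tends to infinity with $n$.
\end{enumerate}
Moreover $(G,S)$ has purely exponential growth.
\end{theorem}

Groups containing expanders were constructed by Gromov \cite{Gro} and, with isometric embeddings, by Osajda \cite{Osa}. Theorem \ref{main} moves those expanders to the place where the counting measure of a ball lives.

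\begin{corollary}\label{cor}
For every $\e\in(0,1)$ there are a Cayley graph and $c>0$ such that:
\begin{enumerate}
\item all but an $\e$-fraction of each large ball $B(n)$ lies in components of $S(n)$ that have Cheeger constant at least $c$, and whose sizes tend to infinity with $n$;
\item no sequence of balls with radii tending to infinity is hyperfinite;
\item no limit along balls is invariantly amenable, and each such limit is non-Liouville with probability at least $1-\e$.
\end{enumerate}
\end{corollary}

So Benjamini's suggestion is false, the strengthened conjecture fails for Cayley graphs, and the hyperfiniteness of heat kernels has no counterpart for balls. One may hope to go further and join the components into a single expander. At this rate of growth it cannot be done.

\begin{theorem}\label{noexp}
Let $(G,S)$ be an infinite Cayley graph with exponential growth rate $h=\lim\frac1n\log|B(n)|$, and assume $\liminf_n e^{-hn}|B(n)|<\infty$. Then the Cheeger constant of $B(n)$ tends to $0$, and so does that of $S(n,r)^\infty$ for each fixed $r$.
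\end{theorem}

This proves Benjamini's conjecture, and answers the question of \cite{BG} negatively, for all Cayley graphs of purely exponential growth. Two things are not achieved here. Without a hypothesis on growth, both problems remain open. Also, the question in \cite{Ben17} asks for a limit that is non-Liouville almost surely, and we reach only probability $1-\e$.

The group $G$ is a lamplighter group with a very large lamp group, so that most of a ball is produced by words that walk straight along a line. Further generators permute the lamps. Any use of them sends the lamplighter back to many lamps that it has already visited, with the exception of certain long words which we call \emph{keys}. A key wastes about $\log n$ steps but can be inserted at $n$ places. We balance these two effects so that a typical word of length $n$ contains a few keys. Keys come in families whose members act alike on the lamps and differ by elements of $H$, and $H$ commutes with the walk. Varying the last key of a word then sweeps out a copy of $X_k$.

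Several ingredients have classical sources. We count elements of permutational wreath products by inverted orbits, as Bartholdi and Erschler do \cite{BE12}. Storing group elements in a sparsely supported function goes back to Neumann and Neumann \cite{NN}; see also \cite{BE14}. Prescribing lengths by small cancellation words is an idea of Olshanskii \cite{Ols}. The final count is an energy--entropy argument of Peierls type.

{\bf Organisation of the paper.} Notation is fixed in \S\ref{sdef}. The keys are built in \S\ref{skeys}, and the action on the lamps and the group $G$ in \S\ref{sgates}. The main estimate is Proposition \ref{count} in \S\ref{scount}. Theorem \ref{main} and Corollary \ref{cor} are derived in \S\ref{sproof}. Theorem \ref{noexp} is proved in \S\ref{sgrowth}, which is independent of the construction. Open questions are collected in \S\ref{squ}.

\section{Definitions and notations}\label{sdef}

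\subsection{Spheres, expanders and limits}
Subsets of a Cayley graph are regarded as induced subgraphs. We write $B(n)$ and $S(n)$ for the ball and the sphere of radius $n$ about the identity. Following \cite{BG}, $S(n,r)^\infty$ is the set of points of $B(n+r)$ that lie in an infinite component of the complement of $B(n-1)$. Growth is {\bf purely exponential} if $e^{-hn}|B(n)|$ is bounded.

The {\bf Cheeger constant} of a finite graph is the minimum of $|\partial F|/|F|$ over non-empty sets $F$ containing at most half of the vertices, where $\partial F$ is the outer vertex boundary. A family of finite graphs is {\bf hyperfinite} if, for each $\delta>0$, deleting at most $\delta|V|$ edges from each graph $(V,E)$ of the family leaves components of uniformly bounded size.

A {\bf limit along balls} is a Benjamini--Schramm limit of a subsequence of $(B(n))$. It is a unimodular random graph \cite{AL}. It is {\bf invariantly amenable} if it carries unimodular percolations with finite clusters in which the expected number of closed edges at the root is arbitrarily small. A graph is {\bf Liouville} if its bounded harmonic functions are constant.

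\subsection{Data and constants}
In \S\S\ref{skeys}--\ref{sproof} we fix $H$, $S_H\not\ni1$, $(X_k)$ and $\e\in(0,1)$, and we put
\[
\lambda=9/\e,\qquad \sigma=|S_H|+18,\qquad \theta=1/1000 .
\]
The letter $C$ denotes constants depending only on $\sigma$. One such constant, $K$, is fixed large enough for Lemmas \ref{few}, \ref{action} and \ref{detect}. Next we choose an integer $q$ large in terms of $\sigma$ and $\lambda$, and then an integer $j_0$ large in terms of these and of $X_1$. The radius $n$ is large in terms of everything else. Groups act on the right.

We use Greendlinger's lemma \cite[Theorem V.4.4]{LS}. In a $C'(1/50)$ presentation, a non-empty freely reduced word representing the identity contains a subword of a cyclic permutation of some relator $r^{\pm1}$ of length more than $0.94|r|$. We call such a subword \emph{large}.

\section{The keys}\label{skeys}

\subsection{Words carrying an element of $H$}
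Generators of $H$ can be inserted anywhere inside a key. We need these insertions to have few distinct outcomes, however long the key is. This is the purpose of Lemma \ref{germ}.

Let $D$ be the semidirect product of $H*\langle\ttt\rangle$, with $\ttt$ of infinite order, by its automorphism group. For $x,y\in H$ some automorphism fixes $H$ and sends $\ttt$ to $x^{-1}\ttt y$. So there are $\varphi_1,\varphi_2,\dots\in D$ such that every $x^{-1}\ttt y$ is of the form $\varphi_k^{-1}\ttt\varphi_k$.

Let $Y=\bigsqcup_{k\geq0}\Z/2^k\Z$. Call the $k$-th part the $k$-th chamber, and let $Y_r$ be the union of the chambers $0,\dots,r$. Denote by $o_k$ the point $0$ of the $k$-th chamber. Denote by $o'_k$ its point $2^{k-1}$, with $o_0'=o_0$. The group $\Delta=D^Y\rtimes\mathrm{Sym}(Y)$ acts on $Y\times D$. We identify $D$ with the functions supported at $o_0$, so that $H$ and $\ttt$ lie in $\Delta$. We define three more elements of $\Delta$:
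\begin{itemize}
\item $\ta$ adds $1$ in every chamber;
\item $\tb$ exchanges $o_k'$ and $o_{k+1}$ for all $k\geq0$;
\item $\tf$ is the function equal to $\varphi_k$ at $o_k$ for $k\geq1$, and trivial elsewhere.
\end{itemize}
The words $c_1=\tb$ and $c_{k+1}=c_k\ta^{2^{k-1}}\tb$ satisfy $o_0c_k=o_k$ and $|c_k|\leq2^k$. Hence the word
\[
E_k=c_k\,\tf^{-1}c_k^{-1}\;\ttt\;c_k\,\tf\,c_k^{-1}
\]
represents $\varphi_k^{-1}\ttt\varphi_k\in D$.

\begin{lemma}\label{germ}
Let $g\in D^Y$ be supported in $Y_r$, and fix $k$. As $\pi$ ranges over the prefixes of $E_k^{\pm1}$, the conjugate $\pi g\pi^{-1}$ takes at most $C2^r$ values.
\end{lemma}

\begin{proof}
The conjugate depends only on the restriction of $\pi^{-1}$ to $Y_r\times D$. The word $E_k^{\pm1}$ has seven factors, each a letter or $c_k^{\pm1}$. A prefix of $c_k^{-1}$ equals $c_k^{-1}$ times a prefix of $c_k$. So it is enough to count the restrictions to $Y_r$ of inverses of prefixes of $c_k$.

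At most $2^{r+2}+1$ of these prefixes are prefixes of $c_{r+2}$. Any other has the form $c_{r+2}\,v\,\ta^m$, where $v$ is a product of words $\ta^{2^i}\tb$ with $i\geq r+1$. These powers of $\ta$ fix $Y_{r+1}$ pointwise, and the involution $\tb$ preserves $Y_r\cup\{o_{r+1}\}$. So $v^{-1}$ acts on that set as $1$ or as $\tb$. Finally $\ta^{-m}$ preserves $Y_r$, and its action there depends only on $m$ modulo $2^r$.
\end{proof}

\subsection{A small cancellation group}
Take new letters $u,\mathtt0,\mathtt1,\tl,\tr$ and set
\[
\Sigma=\{\ta,\tb,\tf,\ttt,\mathtt0,\mathtt1,\tl,\tr\}^{\pm1},\qquad \A=\{u^{\pm1}\}\cup\Sigma\cup S_H .
\]
Thus $|\A|=\sigma$. A word $w$ over $\A$ has an image $\hat w\in\Delta$, the new letters being sent to $1$.

For $j\geq j_0$ let $\ell_j$ be the least multiple of $100$ with $q^{2\ell_j}\geq j2^j$. Let $X^j=X_{k(j)}$, where $k(j)$ increases to infinity so slowly that two conditions hold. First, $|X^j|^2\leq j$. Second, for all $x,y\in X^j$ one of the words $E_k$, which we call $E(x,y)$, represents $x^{-1}\ttt y$ and has length at most $\ell_j/400$.

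Take disjoint sets $I_j$ of cardinality $\lceil\lambda2^{-j}q^{2\ell_j}|X^j|^{-2}\rceil$, so that
\begin{equation}\label{mass}
\lambda2^{-j}\leq|I_j|\,|X^j|^2q^{-2\ell_j}\leq2\lambda2^{-j}.
\end{equation}
An index $i\in I_j$ has {\bf level} $j$, and we write $\ell(i)=\ell_j$. For $i\in I_j$ and $x,y\in X^j$ define
\[
R_{i,x,y}=(\tl\,E(x,y)J_1\,\tr)(\tl\,J_2\,\tr)\cdots(\tl\,J_{100}\,\tr).
\]
Here the $J$'s are positive words in $\mathtt0,\mathtt1$ that give each bracketed segment the length $\ell_j/100$. We require all $J$'s, over all choices of $i,x,y$, to be different. This is possible since the levels up to $j$ need $O(j^2)$ of them, while exponentially many in $j$ are available.

The {\bf keys} are the words $R^+_{i,x,y}=R_{i,x,y}$ and $R^-_{i,x,y}=R_{i,y,x}^{-1}$. They have length $\ell(i)$, and the image of $R^\pm_{i,x,y}$ in $\Delta$ is $x^{-1}\ttt^{\pm1}y$.

Introduce a generator $\rho_i$ for each index, and let
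\[
W=\langle u,\Sigma,\rho_i\mid R_{i,x,y}\rho_i^{-1}\rangle=\langle u\rangle*\Lambda ,
\]
where $\Lambda$ is generated by $\Sigma$. A complete segment determines the relator containing it and its position there. Hence the presentation is $C'(1/50)$. By Greendlinger's lemma, $u$ and the $\rho_i$ generate a free group freely. We write $\bar w\in W$ for the image of a word $w$, letters of $S_H$ being sent to $1$. We also set $\hat\rho_i=\ttt$.

Let $P_0=W$. For $j\geq1$ let $P_j$ be generated by $u$ and the $\rho_i$ of level at least $j$. These subgroups decrease to $\langle u\rangle$. An element of $P_j\setminus P_{j+1}$ is said to have {\bf level} $j$; necessarily $j=0$ or $j\geq j_0$.

A {\bf $j$-reduction} of a word is one of the following operations:
\begin{itemize}
\item deleting a letter of $S_H$;
\item a free cancellation;
\item replacing more than three quarters of a cyclic permutation of $r^{\pm1}$, where $r$ is a relator of level less than $j$, by the inverse of the remainder.
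\end{itemize}

\begin{lemma}\label{reduce}
Let $j\geq j_0$ and let $w$ be a word over $\A$ with $\bar w\in P_j\setminus\langle u\rangle$. If $w$ has at most $1.1\ell_j$ letters in $\Sigma$, then $j$-reductions transform it into a word $u^aR^\pm_{i,x,y}u^{a'}$ with $i$ of level at least $j$.

Consequently every word representing an element of $P_j\setminus\langle u\rangle$ has at least $\ell_j$ letters in $\Sigma$, and the shortest words representing $\rho_i^{\pm1}$ are the keys $R^\pm_{i,x,y}$.
\end{lemma}

\begin{proof}
Call \emph{upper} the letters $\rho_i^{\pm1}$ of level at least $j$. Apply $j$-reductions for as long as possible, and let $p$ be the result. It has no upper letter, and at most $1.1\ell_j$ letters other than $u^{\pm1}$. Write $\bar w$ as a reduced word $g$ in $u$ and the upper letters; it contains an upper letter.

The reduced form of $pg^{-1}$ is non-empty, so it has a large subword. Relators contain no $u$ and only one letter $\rho_i$. So this subword lies in $p$, except perhaps for a final upper letter. Since $p$ admits no $j$-reduction, the relator has level at least $j$. Thus $p=p_1Vp_2$, where $R'VR''=R^\pm_{i,x,y}$ is a key of level at least $j$ and $|V|\geq0.9\ell(i)$.

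Let $z_1$ and $z_2$ be the reduced forms of $p_1R'^{-1}$ and $R''^{-1}p_2$. Together they have at most $0.3\ell_j$ letters other than $u^{\pm1}$, and $z_1\rho_i^{\pm1}z_2=g$ in $W$. We claim that this equality holds in the free group.

If not, the reduced form of $z_1\rho_i^{\pm1}z_2g^{-1}$ has a large subword $s$. By the count just made, its relator $r$ has level less than $j$. Then $s$ contains neither $u$ nor an upper letter, so it lies in $z_1$ or in $z_2$. The part of $s$ coming from $R'^{-1}$ or $R''^{-1}$ is a piece, of length less than $|r|/50$. The rest of $s$ lies in $p$ and allows a $j$-reduction, a contradiction.

It follows that $z_1$ and $z_2$ are powers of $u$, and $p=z_1R^\pm_{i,x,y}z_2$. The consequences hold because reductions shorten words and do not increase the number of letters other than $u^{\pm1}$.
\end{proof}

\begin{lemma}\label{few}
Fix $p=u^aR^\pm_{i,x,y}u^{a'}$ and $m\geq0$. The words over $\A$ of length $|p|+m$ that can be transformed into $p$ by reductions have at most $K^m$ different images in $\Delta$.
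\end{lemma}

\begin{proof}
A reduction replaces a subword by one at most a third as long. So at most $2m$ letters of such a word $w$ ever take part in a reduction. Grouping them into maximal intervals, we get
\[
w=V_0U_1'V_1\cdots U_s'V_s,\qquad p=V_0U_1V_1\cdots U_sV_s ,
\]
where $U'_h$ reduces to $U_h$, and the lengths $e_h=|U_h'|\geq1$ add up to at most $2m$. Hence
\[
\hat w=\prod_{h=1}^s\pi_hg_h\pi_h^{-1}\cdot\hat p,\qquad g_h=\hat U_h'\hat U_h^{-1},
\]
where $\pi_h$ is the image of a prefix of $p$, that is, of a prefix of one fixed word $E_k^{\pm1}$.

The relators and the letters of $S_H$ have their images in $D$. So each reduction inside $U_h'$ multiplies the image by an element of $D$ conjugated by a word of length at most $3e_h$. A letter changes the chamber of a point by at most one. Therefore $g_h$ is a function supported in $Y_{3e_h}$.

Given $e_h$, there are at most $C^{e_h}$ choices for the pair $(U_h',U_h)$. By Lemma \ref{germ} there are then at most $C^{e_h}$ choices for $\pi_hg_h\pi_h^{-1}$. Summing over the sequences $(e_h)$ gives the bound.
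\end{proof}

\section{The lamplighter on a line with gates}\label{sgates}

\subsection{An action of $W$ on the line}
The generator $u$ will act on $\Z$ by $z\mapsto z+1$. It remains to define the action of $\Lambda$.

A {\bf gate} is a quadruple $(j,e,c,\pm)$, where $j,e\geq0$ and $c\geq1$ are integers. A gate has one {\bf slot} for each coset $\xi\in P_{j+1}\backslash W$, and the slot of the trivial coset is its {\bf base slot}. In a gate of sign $+$, the base slot is called \emph{far} and the other slots \emph{near}. In a gate of sign $-$ it is the other way round.

Let $|\xi|$ be the distance from $\xi$ to the trivial coset in the Schreier graph for $\Sigma\cup\{u^{\pm1}\}$. With a large absolute constant $T_0$, the {\bf size} of a slot is
\[
T=\max\Big\{\big(T_0(e+1)\,c\,\sigma^{|\xi|}\big)^{100},\ \tau\Big\},\qquad
\tau=\begin{cases}2^{j/2}&\text{for a near slot,}\\2^j&\text{for a far slot.}\end{cases}
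\]

\begin{lemma}\label{place}
Each slot can be realised as an interval $[p,p+e]$ of $\Z$, contained in $[-2T,-T]$ for base slots and in $[T,2T]$ for the others, so that the following hold.
\begin{enumerate}
\item A slot of size $T$ is at distance more than $T^{1/10}$ from every other slot.
\item Fix $\delta\geq1$ and a family of slots of the same length on the same side of $0$. Move the endpoint of each that is nearest to $0$ by $\delta$ steps towards $0$. At most one of the resulting points is still on that side and lies in a slot.
\end{enumerate}
\end{lemma}

\begin{proof}
A slot of size $T$ has at most $T^{1/100}$ points. The number of slots of size at most $T$ is $O(T^{3/100}\log T)$, which is at most $T^{1/10}$ by the choice of $T_0$.

Place the slots in order of increasing size, subject to the following Sidon type condition on their left endpoints:
\[
|p_1+p_2-p_3-p_4|>10\,T^{1/10}
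\]
whenever a slot of size $T$ has a non-zero coefficient in this formal sum. For a new slot of size $T$ the condition excludes only $O(T^{4/10})$ positions, so it can be met.

Taking $p_2=p_4$ gives (1). For (2), suppose that the points obtained from two slots, with left endpoints $p_1\neq p_3$, land in slots with left endpoints $p_4$ and $p_2$ respectively. Then $p_4\neq p_1$ and $p_2\neq p_3$, so both $p_1$ and $p_3$ have non-zero coefficients. Let $T$ be the larger of their sizes. The two receiving slots are closer to $0$, so they have size at most $2T$. Their lengths bound $|p_1+p_2-p_3-p_4|$ by $(2T)^{1/100}$, which contradicts the condition.
\end{proof}

In a given gate, let $p(\xi)$ be the left endpoint of the slot of $\xi$. An element $g\in\Lambda$ acts by
\[
(p(\xi)+d)\cdot g=p(\xi u^dgu^{-d})+d\qquad(0\leq d\leq e),
\]
and it fixes every point outside the slots, in particular $0$. Since $W=\langle u\rangle*\Lambda$, this defines an action of $W$ on $\Z$.

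The {\bf offsets} of a word are the exponent sums of $u$ in its prefixes.

\begin{lemma}\label{action}\leavevmode
\begin{enumerate}
\item Let $\beta$ be a word whose offsets lie in $[0,e]$ and end at $e$. In any gate $(j,e,c,\pm)$, it takes the left endpoint of the slot of $P_{j+1}\bar\beta^{-1}$ to the right endpoint of the base slot.
\item If $i$ has level $j$, then $\rho_i$ fixes the integers in $(-2^{j/2},0]$, and takes no point of $[0,2^j)$ to $(-2^j,0)$.
\item A word of length $m$ takes $0$ to a point of $[-K^m,K^m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the length, a prefix $\pi$ of $\beta$ with final offset $d$ takes $p(\xi)$ to $p(\xi\bar\pi u^{-d})+d$. Since $u\in P_{j+1}$, this gives (1).

For (2), the only slots on the negative side are base slots. The element $\rho_i$ fixes the base slot of $(j',e,c,\pm)$ pointwise when $j'<j$. When $j'\geq j$, all slots of the gate are at distance at least $2^{j/2}$ from $0$. Moreover either its base slot, or all its other slots, are at distance at least $2^j$.

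For (3), follow the point. Say that it \emph{enters} a slot when a letter $u^{\pm1}$ brings it there and it either has not yet been in a slot, or was last in a different one. By Lemma \ref{place}(1), a slot that is entered has size $T\leq m^{10}$. Its gate therefore satisfies $e\leq m$ and $2^j\leq T^2$.

Suppose that the point enters the slot of $\xi$. Until the next entry it meets only slots $\xi'$ of the same gate. The vertex $\xi'u^d$ attached to the position $p(\xi')+d$ moves along at most one edge of the Schreier graph per letter, so $|\xi'|\leq|\xi|+m+2e$. These slots have size at most $\max(T\sigma^{300m},T^2)$, and the point is always within distance $m$ of such a slot or of $0$.
\end{proof}

\subsection{The group $G$}\label{ssG}
Let $\Gamma\leq W\times\Delta$ be generated by the images $(\bar w,\hat w)$ of the letters of $\A$. It contains $H$, and $H$ commutes with $u$. Let $\Gamma$ act on two copies of $\Z$: on the first through the action of $W$ just defined, and on the second by translation by the exponent sum of $u$.

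With $L=\Z/q\Z$, define the permutational wreath product
\[
G=\Big(\bigoplus_{\Z\sqcup\Z}L\Big)\rtimes\Gamma,\qquad S=L_0\,u^{\pm1}L_0\ \cup\ \Sigma\ \cup\ S_H ,
\]
where $L_0\cong L^2$ is the group of the lamps at the two origins.

Forgetting the lamps turns a word over $S$ into a word $w$ over $\A$ of the same length. Let $\bx(w)\subset G$ be the set of elements represented by words over $S$ that give $w$. Let $U(w)$ be the set of offsets of $w$. We say that the point $0\cdot\bar\pi^{-1}$ is {\bf seen} at the end of a prefix $\pi$, and we let $V(w)$ be the set of points seen along $w$.

Letters other than $u^{\pm1}$ fix both origins. So if $w$ contains a letter $u^{\pm1}$, then $\bx(w)$ consists of all elements over $(\bar w,\hat w)$ whose two lamp configurations are supported in $V(w)$ and $-U(w)$. For $|w|=n$ we define the {\bf deficit} by
\[
\df(w)=2n+2-|U(w)|-|V(w)| .
\]
Then $|\bx(w)|\leq q^{2n+2-\df(w)}$, with equality if $w$ contains $u^{\pm1}$.

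\section{Counting the elements of a sphere}\label{scount}

Since $\bx(w^{-1})=\bx(w)^{-1}$, it is enough to study {\bf rightward} words, meaning those whose final offset $E$ is non-negative. Let $j_*$ be the least integer with $2^{j_*}>n/20$, and put $\ell_*=\ell_{j_*}$. Levels $j\geq j_*$ are called {\bf high}. A word is {\bf perfect} if it has the form
\begin{equation}\label{perfect}
u^{a_0}R_1u^{a_1}\cdots R_Nu^{a_N},\qquad N\geq0,\quad a_h\geq1,
\end{equation}
where the $R_h$ are keys of high level. By \eqref{mass},
\begin{equation}\label{highmass}
\sum_{R\text{ key of high level}}q^{-2|R|}\leq\frac{160\lambda}{n}.
\end{equation}

\begin{proposition}\label{count}
Let $\eta=\theta/10$ and $Q=q^{\eta/4}$. For large $n$, the boxes of the rightward words of length $n$ cover at most $e^{C\lambda}q^{2n+2}$ elements. The boxes of those that are not perfect cover at most $Q^{-1}e^{C\lambda}q^{2n+2}$ elements.
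\end{proposition}

The rest of this section proves the proposition. Throughout, $w$ is a rightward word of length $n$.

\subsection{Blocks and marks}
The offsets of $w$ describe a walk on $\Z$. A \emph{cut letter} is a letter $u^{\pm1}$ that crosses an edge crossed by no other letter; it is necessarily $u$. The {\bf blocks} of $w$ are the subwords left when the cut letters are removed. There are two end blocks, which may be empty, and some non-empty interior blocks.

Different blocks occupy disjoint intervals of offsets. An interior block starts at the left end $z$ of its interval and finishes at the right end $z'$. It is \emph{trivial} if its image in $W$ is $u^{z'-z}$. Otherwise it has a level, namely that of its image.

If a block $\beta$ has $b$ letters $u^{\pm1}$ and $a$ other letters, put $\cost(\beta)=2a+b/2$. Then $\cost(\beta)\geq|\beta|/2$. By Lemma \ref{reduce}, a block of level at least $j\geq j_0$ satisfies
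\begin{equation}\label{levelcost}
\cost(\beta)\geq2\ell_j+(|\beta|-\ell_j)/2 .
\end{equation}

A {\bf repeat} is a letter $u^{\pm1}$ after which the point seen has been seen before. Let $a$ and $b$ now be the totals over all blocks. Edges crossed inside blocks are crossed at least twice, so $n+1-|U(w)|\geq a+b/2$. Also $n+1-|V(w)|$ equals $a$ plus the number of repeats. Thus
\begin{equation}\label{defcost}
\df(w)\geq\sum_\beta\cost(\beta)+\#\{\text{repeats}\}.
\end{equation}

Words with at least $n/10$ letters in blocks have deficit at least $n/20$. Their boxes cover at most $(\sigma q^{-1/20})^nq^{2n+2}=o(q^{2n})$ elements. We discard these words, and assume from now on that $w$ has more than $0.9n$ cut letters.

Put one {\bf mark} at each offset occupied by a non-empty block, and one more at the offset reached by each repeat. A non-empty block accounts for at most $1+b\leq4\cost(\beta)$ marks. The gates were designed to give the next lemma.

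\begin{lemma}\label{detect}
Let $\beta$ be an interior block occupying $[z,z']$, of level $j<j_*$. Suppose that
\[
\max\big(K^{|\beta|},\,2^{j/2+1}\big)\leq R\leq\min(z,\,E-z').
\]
Then at least $\frac12R^{1/200}$ marks lie within distance $\max(R,2^{j+1})$ of $[z,z']$.
\end{lemma}

\begin{proof}
Let $e=z'-z$. We use the gates $(j,e,c,\pm)$ with $c\leq R^{1/200}$, taking the sign $+$ if $E-z'\geq z$ and the sign $-$ otherwise. The coset $\xi=P_{j+1}\bar\beta^{-1}$ is non-trivial and $|\xi|\leq|\beta|$. For $K$ large,
\[
\big(T_0(e+1)c\,\sigma^{|\xi|}\big)^{100}\leq R/2 .
\]
Consider the slot of $\xi$ and the base slot. The near one of the two is within distance $R$ of $0$, and the far one is within distance $\max(R,2^{j+1})$. Note that $2^{j+1}\leq n/10\leq\max(z,E-z')$. By Lemma \ref{action}(1) and our choice of sign, $\beta$ takes a position $p\in(0,z]$ to a position $-p'$ with $p'\in(0,E-z']$. These are the endpoints of the two slots that are nearest to $0$.

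Follow the point concerned backwards from the start of $\beta$ until the offset is $z-p$. Follow it also forwards from the end of $\beta$ until the offset is $z'+p'$. If no letter of $\Sigma$ moves it during these two periods, it is at the origin at both ends. Then there is a repeat at offset $z'+p'$, and different $c$ give different repeats.

Otherwise consider the first letter of $\Sigma$ that moves it in one of the two periods. This letter belongs to a block and has offset $z-\delta$ or $z'+\delta$ with $\delta\geq1$. Accordingly $p-\delta$ or $-p'+\delta$ lies in a slot. By Lemma \ref{place}(2), a given offset plays this role for at most one $c$. So different $c$ give different marks.
\end{proof}

\subsection{The deficit pays for the gaps}
Call the two end blocks and the non-trivial interior blocks \emph{essential}. A {\bf gap} is the part of $w$ between two consecutive essential blocks, and its \emph{length} is the increase of the offset along it. Fix a longest gap and call it the \emph{main} gap.

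Put $n_1=(n/20)^{1-\theta}$. A gap is \emph{separating} if it is the main gap or is longer than $n_1$, and \emph{short} otherwise. The separating gaps divide the essential blocks into two end {\bf clusters} and some inner clusters. Both gaps bordering an inner cluster are longer than $n_1$.

An inner cluster is {\bf free} if $\df(w)<n^{2\theta}$ and the cluster is a single block $\beta$ of high level with $|\beta|\leq1.1\ell_*$. We then also call $\beta$ free. By Lemma \ref{reduce}, a free block reduces to $u^aR_\beta u^{a'}$ for a key $R_\beta$ of high level. Its \emph{excess} is $m(\beta)=|\beta|-|R_\beta|$. Let $F$ be the number of free blocks, and $N'$ the number of inner clusters that are not free. Set
\[
\df_0=\df(w)-\sum_{\beta\text{ free}}2|R_\beta|,\qquad
\|w\|=\sum_{\beta\text{ not free}}|\beta|+\sum_{\beta\text{ free}}m(\beta).
\]
A free block has cost at least $2|R_\beta|+m(\beta)/2$ and occupies at most $1+m(\beta)$ offsets. So \eqref{defcost} shows that $\df_0\geq\|w\|/2$, and that there are at most $4\df_0+F$ marks.

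\begin{lemma}\label{gaps}
If $r$ runs over the lengths of the short gaps, then
\[
\sum_r\log(1+r)+N'\log n\leq(1-\theta/4)\,\df_0\log q+CF .
\]
\end{lemma}

\begin{proof}
Assign each short gap to the block at its end facing the main gap. This block $\beta$ is interior, is not free, lies in the same cluster as the gap, and is assigned no other gap. Let $j$ be its level and $r$ the length of the gap. There are three cases.

{\it Case 1: $r\leq K^{|\beta|}$.} Since $q$ is large, $\log(1+r)\leq\frac12\cost(\beta)\log q$.

{\it Case 2: $j\geq j_0$ and $r\leq2^{(1-\theta)j}$.} By \eqref{levelcost} and $q^{2\ell_j}\geq2^j$, we have $\log(1+r)\leq(1-\theta/2)\cost(\beta)\log q$. Every high level falls under this case.

{\it Case 3: neither holds.} Then $j<j_*$ and $2^j\leq r^{1+2\theta}$. The block has this gap on one side and the main gap on the other, so Lemma \ref{detect} applies with $R=r$. It gives $\frac12r^{1/200}$ marks within distance $2r^{1+2\theta}$ of $\beta$. Gaps are disjoint, so a given mark serves at most $C2^{2\theta k}$ gaps with $2^k\leq r<2^{k+1}$. The number of such gaps is therefore at most $C2^{(2\theta-1/200)k}$ times the number of marks. As $2\theta<1/200$, the sum of $\log(1+r)$ over Case 3 is at most $C(4\df_0+F)$.

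Since $q$ is large, it now suffices to bound the left-hand side of the lemma, without the gaps of Case 3, by $(1-\theta/3)\df_0\log q$.

Suppose first that $\df(w)\geq n^{2\theta}$, so that $F=0$. There are at most $n/n_1\leq20n^\theta$ inner clusters. Hence $N'\log n=o(\df_0)$, and Cases 1 and 2 give the bound.

Suppose now that $\df(w)<n^{2\theta}$. For the end clusters we again use Cases 1 and 2. Let $\beta$ be a block of an inner cluster. If $\beta$ had level less than $j_*$ and $K^{|\beta|}\leq n_1$, then Lemma \ref{detect} with $R=n_1$ would give more than $4n^{2\theta}$ marks, which is impossible. Thus either $K^{|\beta|}>n_1$, and then $\cost(\beta)\log q\geq2\log n$, or $\beta$ has high level, and then $\cost(\beta)\log q\geq\log(n/20)$.

An inner cluster with $M\geq2$ blocks contributes at most
\[
\log n+(M-1)\log(1+n_1)\leq(1-\theta/3)M\log(n/20)
\]
to the left-hand side. This is at most $(1-\theta/3)\log q$ times the cost of its blocks. Finally, an inner cluster consisting of one block $\beta$ that is not free contributes $\log n$. Here $K^{|\beta|}>n_1$, or $\beta$ has high level and $|\beta|>1.1\ell_*$. By \eqref{levelcost}, in both cases $\cost(\beta)\log q\geq1.025\log(n/20)$, which is enough.
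\end{proof}

\subsection{Summation}
A trivial block can sit almost anywhere without changing the box, so we must count boxes rather than words. The {\bf code} of $w$ is the ordered list of its blocks and gaps, with the following information:
\begin{itemize}
\item for each gap, its length and whether it is separating;
\item for each block that is not free, the block itself as a word;
\item for each free block $\beta$, the data $R_\beta$, $m(\beta)$, $a$, $a'$ and $\hat\beta$;
\item for each trivial interior block $\beta$ that starts at distance less than $K^{|\beta|}$ from an end of its gap, its position relative to that end.
\end{itemize}

\begin{lemma}\label{code}
The code of $w$ determines $\bx(w)$.
\end{lemma}

\begin{proof}
The code clearly determines $\bar w$, $\hat w$ and $U(w)$. It also determines the word $w^\circ$ obtained by replacing each trivial interior block by a power of $u$, and each free block by $u^a\rho_i^{\pm1}u^{a'}$. In the Cayley graph of $\langle u\rangle*\Lambda$ every $u$-edge is a bridge. Hence $V(w^\circ)\subset V(w)$, and $a,a'\geq0$ for each free block.

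By Lemma \ref{action}(3), a point seen during a block $\beta$ has position in $[-K^{|\beta|},K^{|\beta|}]$ when $\beta$ starts. If $\beta$ is trivial and its position is not recorded, then $w^\circ$ sees all such points within the same gap. If its position is recorded, the code determines the points seen during $\beta$.

If $\beta$ is free, then $K^{|\beta|}\leq n^{1/4}$, and both adjacent gaps are longer than $n_1$. The points at non-negative positions have been seen by $w^\circ$ in the preceding gap. Those at negative positions are seen during $u^a$, or else are fixed by $\rho_i^{\pm1}$ according to Lemma \ref{action}(2), and are then seen before the following gap ends. So the code determines $V(w)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Multiply the inequality of Lemma \ref{gaps} by $1+\eta$. Since $(1+\eta)(1-\theta/4)\leq1-\eta$ and $\df_0\geq\|w\|/2$, we obtain
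\[
q^{-\df(w)}\leq Q^{-\|w\|}\cdot\Big(Q^{-\|w\|}\,n^{-N'}\prod_{\text{short gaps}}(1+r)^{-1-\eta}\prod_{\beta\text{ free}}Cq^{-2|R_\beta|}\Big).
\]
If $\|w\|=0$ then $w$ is perfect. By Lemma \ref{code}, it therefore suffices to show that the sum of the bracket over all codes is at most $e^{C\lambda}$. The bracket is a product over the parts of the code, and we sum part by part.

A trivial block $\beta$ has at most $2K^{|\beta|}+1$ possible position records. So all possible lists of trivial blocks in one gap contribute a factor at most $2$. All non-empty words together have weight $\sum_\beta Q^{-|\beta|}\leq C/Q$, and $\sum_r(1+r)^{-1-\eta}\leq C$. Hence an end cluster contributes at most $2$, and an inner cluster that is not free contributes at most $1/n$.

For a given key and a given excess $m$, Lemma \ref{few} leaves at most $(4K)^m$ choices of $a$, $a'$ and $\hat\beta$. By \eqref{highmass}, a free cluster contributes at most $C\lambda/n$.

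If there are $N$ inner clusters, there are $N+1$ separating gaps. The length of the last is determined by $n$ and the rest of the code. The lengths of the others can be chosen in at most $n^N/N!$ ways. The sum is therefore at most
\[
C\sum_{N\geq0}\frac{n^N}{N!}\Big(\frac{C\lambda}{n}\Big)^N\leq e^{C\lambda}.\qedhere
\]
\end{proof}

\section{The components of the spheres}\label{sproof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the keys of a perfect word \eqref{perfect} as $R_h=R^{\pm}_{i_h,x_h,y_h}$. Call the word \emph{good} if $N\geq1$ and $y_h\neq x_{h+1}$ for all $h<N$. Inverses of good words are also called good; they have the same form with all $a_h\leq-1$. Let $T_n$ be the union of the boxes of the good words of length $n$.

{\it Step 1: $T_n$ is a union of components of $S(n)$.} Let $z\in\bx(w)$, with $w$ good. By Lemma \ref{reduce}, $w$ is geodesic in $W=\langle u\rangle*\Lambda$, so $|z|=n$.

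Let $X=X^j$, where $j$ is the level of $i_N$. Replacing $y_N$ by any $y\in X$ gives another good word. This changes neither $\bar w$, $U(w)$ nor $V(w)$, and it multiplies $\hat w$ on the right by $y_N^{-1}y$. Hence $zy_N^{-1}X\subset T_n$. Generators outside $S_H$ have non-trivial image in $W$, so this set induces a copy of $X$. By symmetry among its points, it remains to check that $z$ has no neighbour $z'$ in $S(n)$ outside this set.

Suppose that $z'=zs$ with $s\in S_H$ and $|z'|=n$. A shortest word for $z'$ is geodesic in $W$. By Lemma \ref{reduce} it differs from $w$ only in the labels $x_h,y_h$. Since $w$ is good, the product
\[
\hat ws=x_1^{-1}\ttt^{\pm1}(y_1x_2^{-1})\ttt^{\pm1}\cdots\ttt^{\pm1}(y_Ns)
\]
has $N$ letters $\ttt^{\pm1}$ in its normal form in $H*\langle\ttt\rangle$. So no letter $\ttt^{\pm1}$ cancels in the corresponding product for the other word either. Comparing the last factors gives $y_Ns\in X$.

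Any other generator changes the length in $W$ to $n+1$ or $n-1$. In the first case $|z'|=n+1$. In the second, $z'$ has the same image in $\Gamma$ as the word $w^-$ obtained by deleting the last letter of $w$. Suppose that a word of length at most $n$ represents $z'$. It has at least as many letters in $\Sigma$ as $w^-$, and at least as many letters $u^{\pm1}$. By parity it has exactly as many letters $u^{\pm1}$. It then crosses the same $u$-edges of the Cayley graph of $W$ as $w^-$, and so visits the same lamps. Thus $z'\in\bx(w^-)\subset B(n-1)$.

This proves (2), because the levels that occur are at least $j_*$.

{\it Step 2: $T_n$ is large.} Let $j=\lceil\log_2n\rceil$. Consider the words $u^aR_{i,x,y}u^{a'}$ of length $n$ with $i\in I_j$ and $a,a'\geq1$. They are good and have distinct images in $\Gamma$. By Lemma \ref{action}(2) they have no repeat, so their deficit is $2\ell_j$. By \eqref{mass},
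\[
|T_n|\geq(n-\ell_j-1)\,\lambda2^{-j}q^{2n+2}\geq\tfrac{\lambda}{3}\,q^{2n+2}.
\]

{\it Step 3: the rest of the ball is small.} We measure sizes in units of $q^{2n+2}$. By Proposition \ref{count} applied at smaller radii, $B(n-1)$ contributes at most $Ce^{C\lambda}q^{-2}$. By the same proposition, the imperfect rightward words and their inverses contribute at most $2Q^{-1}e^{C\lambda}$. The words $u^{\pm n}$ contribute $2$.

There remain the perfect words with $y_h=x_{h+1}$ for some $h$, and their inverses. A perfect word has deficit at least $\sum_h2|R_h|$. By \eqref{highmass}, these words contribute at most
\[
2\sum_{N\geq2}\frac{(160\lambda)^N}{N!}\cdot\frac{N}{\min_{j\geq j_*}|X^j|}=o(1).
\]
Since $q$ is large in terms of $\lambda$, we get $|B(n)\setminus T_n|\leq3q^{2n+2}$. By Step 2 this is at most $\frac9\lambda|T_n|=\e|T_n|$, which proves (1). Step 2 and Proposition \ref{count} also show that $|B(n)|$ is comparable to $q^{2n}$.
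\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Osajda \cite{Osa} proved the following. Given finite connected graphs of bounded degree, with girth tending to infinity and with bounded ratio of diameter to girth, some subsequence embeds isometrically in the Cayley graph of a finitely generated group $H$. Apply this to the $d$-regular Ramanujan graphs of \cite{LPS}, for a fixed $d\geq3$, and let the $X_k$ be the embedded copies. Theorem \ref{main} gives (1).

Cutting $X_k$ into pieces of size at most $|X_k|/2$ removes at least $c|X_k|/2$ edges. So (1) implies (2).

For (3), colour the edges of $T_n$, and pass to a further subsequence along which the coloured balls converge. In the limit the coloured edges form $d$-regular trees, and the root belongs to one of them with probability at least $1-\e$.

A finite subgraph of a tree has average degree less than $2$. By mass transport, in any unimodular percolation with finite clusters, a root lying in a coloured tree has on average at least $d-2$ closed coloured edges. Hence the limit is not invariantly amenable. Neither is any ergodic component of its law in which coloured edges occur, and these components have total mass at least $1-\e$.

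On a non-amenable ergodic unimodular random graph of bounded degree, simple random walk has positive speed \cite[Theorem 8.15]{AL}. Positive speed implies positive entropy \cite{BC}. Positive entropy implies that the graph is almost surely not Liouville \cite{BC,CL}.
\end{proof}

\section{Purely exponential growth}\label{sgrowth}

We find sets of bounded size with small boundary by thickening a family of typical geodesics with a common past. In this section $C\geq1$ is a constant such that $|B(m)|\leq Ce^{hm}$ for infinitely many $m$. As $G$ is infinite, $h>0$.

\begin{proof}[Proof of Theorem \ref{noexp}]
Order $S$, and call a word \emph{normal} if it is the lexicographically least geodesic word for its element. Subwords of normal words are normal, and there are $|S(m)|$ normal words of length $m$. Average the uniform measures on normal words over shifts and pass to a limit, as in the usual proof of the variational principle \cite[Theorem 8.6]{Wal}. This gives a stationary process $(\omega_j)_{j\in\Z}$ of entropy $h$ whose subwords are almost surely normal. Let $(g_j)$ be the geodesic defined by $g_0=1$ and $g_j=g_{j-1}\omega_j$.

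For $v\in G$ and $m\in\Z$, the sequence
\begin{equation}\label{busemann}
k\longmapsto d(g_{m-k},\,g_mv)-k
\end{equation}
is non-increasing and at least $-|v|$, so it is eventually constant. Fix $M\geq1$. We can choose integers $0=i_0<i_1<\dots<i_M$ such that the following event has probability $p\geq1/2$: for each $l<M$ and each $v\in B(2i_l+1)$, the sequence \eqref{busemann} is constant for $k\geq i_{l+1}$. By stationarity $p$ does not depend on $m$. Choose $m\geq i_M$ with $|B(m)|\leq Ce^{hm}$.

The event depends only on the past $(\omega_j)_{j\leq0}$ and on the word $\omega_1\cdots\omega_m$. For a given past, let $\mathcal K$ be the set of such words for which the event holds and which can be continued to a bi-infinite word with normal subwords. Let $\kappa$ be the largest value of $|\mathcal K|$. The entropy of $\omega_1\cdots\omega_m$ given the past is $hm$, so
\[
hm\leq\log2+p\log\kappa+(1-p)\log(Ce^{hm}).
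\]
Hence $\kappa\geq e^{hm}/(4C)$. Fix a past that attains $\kappa$, and put
\[
A_l=\bigcup_{\mathcal K}g_{m-i_l}B(i_l),\qquad 0\leq l\leq M .
\]
Then $A_0\subset\dots\subset A_M\subset B(m)$ and $|A_0|=\kappa$. So for some $l<M$,
\[
|A_{l+1}\setminus A_l|\leq\frac{4C^2}{M}|A_0| .
\]

For $n\geq m$, let $\mathcal B$ be the ball of radius $n$ about $g_{m-n}$. Its centre depends only on the past, and it contains $B(m)$. A neighbour $z\in\mathcal B$ of $A_l$ has the form $g_mv$ with $|v|\leq2i_l+1$, for some word of $\mathcal K$. The sequence \eqref{busemann} is at most $0$ at $k=n$, hence also at $k=i_{l+1}$. This says that $z\in A_{l+1}$.

The boundary of $A_l$ in $\mathcal B$ therefore has at most $4C^2|A_0|/M$ points, while $|A_l|$ does not depend on $n$. So the Cheeger constant of $B(n)$ is at most $4C^2/M$ for all large $n$.

The points of $A_0$ lie on the outer sphere of $\mathcal B$ and on geodesic rays from its centre. Thus $A_0$ is contained in the translate of $S(n-r,r)^\infty$ by $g_{m-n}$. The intersection of $A_l$ with this translate satisfies the same boundary estimate. Finally $|S(n-r,r)^\infty|\geq e^{hn}$, because this set contains every possible value of $g_n$. Since $M$ is arbitrary, the theorem follows.
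\end{proof}

\section{Questions}\label{squ}

By Corollary \ref{cor}, Benjamini's conjecture cannot be proved by showing that balls are hyperfinite. By Theorem \ref{noexp}, a counterexample must have an unbounded correction to exponential growth.

\begin{question}
Can balls or thickened spheres be expanders when $e^{-hn}|B(n)|\to\infty$?
\end{question}

The components in Theorem \ref{main} are very small compared with the sphere.

\begin{question}
Can $S(n)$ contain an expander with a positive proportion of the vertices of $B(n)$, for infinitely many $n$?
\end{question}

The words $u^{\pm n}$, which contain no key, account for a small but positive proportion of our balls.

\begin{question}
Can a limit along balls be non-Liouville with probability exactly one? Can the group in Corollary \ref{cor} be finitely presented?
\end{question}

\end{document}
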